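\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,amsfonts}
\usepackage{hyperref}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\K{{\mathcal K}}
\def\Hh{{\mathcal H}}
\def\B{{\mathcal B}}
\def\D{{\mathcal D}}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\title[Non-convex matrix models and the Matsumoto--Yor property]{On non-convex matrix models and the free Matsumoto--Yor property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study interacting positive definite random matrices. We prove that GIG matrices coupled along any strongly connected directed graph have a limiting joint distribution, for all values of the couplings. The limit is the same for real and complex matrices, and the loop equations characterize it among Connes embeddable distributions. These results follow from a general criterion for the convergence of non-convex multi-matrix models on the positive cone. Finally we obtain the free Matsumoto--Yor property with non-commuting parameters.
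\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the large $N$ limit of the matrix ensembles that stand behind the Matsumoto--Yor property. A positive definite complex $N\times N$ matrix has the Generalized Inverse Gaussian law $GIG(p,A,B)$ if its density is proportional to
\[
\det(X)^{p-N}e^{-\Tr(AX+BX^{-1})},
\]
where $p\in\R$ and $A,B$ are positive definite. If $X$ is $GIG(-p,A,B)$ and $Y$ is an independent Wishart matrix with parameters $(p,A)$, then
\[
U=(X+Y)^{-1}\qquad\mbox{and}\qquad V=X^{-1}-(X+Y)^{-1}
\]
are again independent, with the roles of $A$ and $B$ exchanged. For $N=1$ this comes from Matsumoto and Yor \cite{MY}. The passage to matrices is due to Letac and Weso\l{}owski \cite{LW}.

In \cite{Szp} Szpojankowski let $N\to\infty$ and obtained a freeness property of the free GIG and Marchenko--Pastur laws, together with a converse. The subject was developed further in \cite{HS,Sw}. The random matrix input of \cite{Szp} is a theorem of F\'eral \cite{Fer}, in which $A$ and $B$ are scalars, so that only the eigenvalues of a single matrix matter.

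When the parameters are matrices, or when several GIG matrices interact, one meets a basic open problem of free probability: does a multi-matrix model have a limit? Convergence is known for small perturbations of Gaussian models \cite{GM06}, for convex potentials \cite{GS,Jek22}, for interactions that reduce to spherical integrals \cite{Gui}, and in certain regimes of very low temperature \cite{GM22}. The introductions of \cite{GM22,Jek26} describe the present state of the problem. Limit points satisfy the loop (Schwinger--Dyson) equations, but for non-convex potentials these equations often have many solutions.

Our aim is to solve this problem for GIG type interactions, with no restriction on their strength or on the underlying graph. Take a finite directed graph with vertices $0,1,\ldots,d$, put $X_0=I$, and attach a deterministic matrix $C_e$ to each edge $e$, which runs from $e^-$ to $e^+$. With $\tr=\frac1N\Tr$, consider the potential
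\begin{equation}\label{graph}
\Phi(X)=\sum_{e}\tr\big(C_eX_{e^-}C_e^*X_{e^+}^{-1}\big)+\sum_{v=1}^d(1-\lambda_v)\tr\log X_v .
\end{equation}
For $d=1$ this includes the GIG law with arbitrary $A$ and $B$. Scalar $C_e$ on a lattice give the sigma model with target $GL_N(\C)/U_N$, the non-compact counterpart of the principal chiral model. The Gelfand--Tsetlin graph gives the integrand of the matrix Whittaker functions of \cite{OC}. The potential \eqref{graph} is in general not convex. It is convex along the geodesics of the cone, but the cone has negative Ricci curvature of the same order as the potential, so the Bakry--\'Emery criterion fails at weak coupling.

We prove (Theorem \ref{main}) that the joint distribution of all the $X_v$ and $C_e$ converges, that real and complex matrices have the same limit, and that this limit is the only Connes embeddable solution of the loop equations. For a general polynomial potential, with the spectra confined to an interval, Theorem \ref{general} gives convergence of the distribution and of the free energy under the single condition
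\[
D^2\Phi(X)[H,H^*]+D\Phi(X)[HX^{-1}H^*]\ \ge\ \alpha\sum_v\tr H_v^*H_v
\]
for all tuples $H$ of complex matrices. No symmetry of $\Phi$ is assumed. Uniformly convex potentials satisfy this condition after a translation. As an application we prove the free Matsumoto--Yor property with operator parameters (Theorem \ref{freeMY}), which contains the freeness theorem of \cite{Szp}.

The key step is a dimension-free logarithmic Sobolev inequality on the cone. Writing $X=gg^*$, we first derive a Poincar\'e inequality from H\"ormander's $L^2$ estimate. This use of invariant weights goes back to Berndtsson \cite{Ber} and Cordero-Erausquin \cite{Cor05}; see also \cite{Kla}, and \cite{Cha} for the Ginibre gas. We then use the fact that the GIG law is a conjugate prior for Wishart observations. Such observations preserve our condition, and a bounded number of them makes the posterior log-concave. Proving inequalities by successive observations is the idea of localization schemes \cite{CE,GST}, and Wasserstein contraction of a Gibbs sampler was used for logarithmic Sobolev inequalities by Marton \cite{Mar}. The passage to the limit through Langevin dynamics follows the strategy of \cite{GS}.

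Section 2 contains the definitions, the quoted results and two elementary properties of \eqref{graph}. In Section 3 we prove the logarithmic Sobolev inequality, and in Section 4 the general convergence theorem. Section 5 contains the main result on coupled GIG matrices and the free Matsumoto--Yor property.

\section{Preliminaries}
We first fix the notation and state the results that we quote. Then we introduce our class of potentials and check that it contains \eqref{graph}.

\subsection{Matrix models}
Let $\Hh_N$ be the space of real symmetric ($\beta=1$) or complex Hermitian ($\beta=2$) $N\times N$ matrices. Operations on tuples are performed coordinatewise. For tuples we put
\[
\<H,H'\>=\sum_v\tr H_v^*H'_v,\qquad \|H\|_2^2=\<H,H\>,\qquad \|H\|_1=\sum_v\tr|H_v|,
\]
and $\|H\|$ is the largest of the operator norms. Gradients, Hessians and the quadratic Wasserstein distance $W_2$ refer to $\|\cdot\|_2$. For fixed $0<r<R$ let
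\[
\K_N=\{X\in\Hh_N^d:\ rI\le X_v\le RI\mbox{ for all }v\},
\]
and let $\mu_\Phi$ be the probability measure on $\K_N$ with density proportional to $\exp(-\frac\beta2N^2\Phi)$.

\subsection{Non-commutative distributions}\label{nc}
Let $\mathcal P$ be the $*$-algebra of non-commutative polynomials in finitely many variables $c_j,c_j^*$, in self-adjoint variables $x_1,\ldots,x_d$ and in their inverses. The distribution of a tuple of matrices $(C,X)$ is the functional $Q\mapsto\tr Q(C,X)$ on $\mathcal P$, and distributions converge pointwise. Throughout, $N$ may run through any infinite set of integers. A distribution is \emph{embeddable} if it is a limit of distributions of complex matrices with $X_v>0$ and with $\|C\|,\|X\|,\|X^{-1}\|$ bounded. Equivalently, it is the distribution of bounded operators, with $x_v$ positive and invertible, in a Connes embeddable tracial von Neumann algebra.

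A bounded tuple that converges in distribution continues to do so if we adjoin continuous functions of self-adjoint polynomials in it, by the Weierstrass theorem. The same holds almost surely if we adjoin independent GOE, GUE or complex Wishart matrices, which are asymptotically free from the tuple \cite[Section 5.4]{AGZ}. The new limit is determined by the old one, and GOE and GUE matrices give the same limit.

Let $\partial_v:\mathcal P\to\mathcal P\otimes\mathcal P$ be the derivation with $\partial_vx_v=1\otimes1$ and $\partial_vx_v^{-1}=-x_v^{-1}\otimes x_v^{-1}$ that vanishes on the other generators. The cyclic derivative $\D_v$ is $\partial_v$ followed by $Q_1\otimes Q_2\mapsto Q_2Q_1$. For $P=P^*\in\mathcal P$ and $\lambda\in\R^d$ we consider
\begin{equation}\label{poly}
\Phi(X)=\tr P(C,X)+\sum_v(1-\lambda_v)\tr\log X_v .
\end{equation}
When $\beta=1$ we assume that $C$ and the coefficients of $P$ are real. The gradient of $\Phi$ is $\xi(C,X)$, where $\xi_v=\D_vP+(1-\lambda_v)x_v^{-1}$. A distribution $\sigma$ satisfies the \emph{loop equations} if
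\begin{equation}\label{loop}
\sigma\otimes\sigma(\partial_vQ)=\sigma(Q\xi_v),\qquad Q\in\mathcal P,\quad v=1,\ldots,d.
\end{equation}

\subsection{Analytic tools}
We use H\"ormander's estimate in the following form \cite[Lemma 4.4.1]{Hor}. Let $\Omega\subset\C^n$ be pseudoconvex, and let $\psi\in C^2(\Omega)$ have Levi form at least $k|\zeta|^2$, where $k>0$. If $\omega$ is a $\bar\partial$-closed $(0,1)$-form in $L^2(e^{-\psi})$, then there is $u$ with
\begin{equation}\label{hor}
\bar\partial u=\omega,\qquad \int_\Omega|u|^2e^{-\psi}\le\frac2k\int_\Omega|\omega|^2e^{-\psi}.
\end{equation}

Next let $\mu$ be a probability measure on a convex body, with density $e^{-\psi}$ for a smooth $\psi$. For a probability measure $\nu=h\mu$ we write
\[
\Ent(\nu|\mu)=\int\log h\,d\nu,\qquad J(\nu|\mu)=\int|\nabla\log h|^2d\nu .
\]
The following facts are standard.
\begin{itemize}
\item[(T1)] If $D^2\psi\ge k$ with $k\in\R$, and $h$ is positive and Lipschitz, then $\Ent\le W_2\sqrt J-\frac k2W_2^2$, where $W_2=W_2(\nu,\mu)$ \cite{OV,Cor02}.
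\item[(T2)] If $\Ent\le\Gamma J$ for all such $h$, then $W_2^2\le4\Gamma\Ent$ for all $\nu$ \cite{OV,BGL}.
\item[(T3)] If a curve $(\mu_s)_{0\le s\le1}$ solves the continuity equation with velocity $w_s$, then $W_2^2(\mu_0,\mu_1)\le\int_0^1\!\int|w_s|^2d\mu_s\,ds$ \cite[Theorem 8.3.1]{AGS}.
\end{itemize}
We also use that $W_2^2$ is jointly convex under mixtures.

\subsection{Admissible potentials}
The next definition always refers to complex matrices, also when the model under study is real.

\begin{definition}
Let $\Phi$ be a smooth real function of $d$ positive definite complex matrices. For $H=H'+iH''$ with $H',H''$ Hermitian put
\[
\mathcal L\Phi(X;H)=D^2\Phi(X)[H',H']+D^2\Phi(X)[H'',H'']+D\Phi(X)[HX^{-1}H^*].
\]
We call $\Phi$ $\alpha$-admissible, where $\alpha>0$, if $\mathcal L\Phi(X;H)\ge\alpha\|H\|_2^2$ for all $X\in\K_N$ and all $H\in M_N(\C)^d$.
\end{definition}

If $X=gg^*$ and $H=\zeta g^*$, then
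\[
(g+z\zeta)(g+z\zeta)^*=X+zH+\bar zH^*+|z|^2HX^{-1}H^*,\qquad z\in\C .
\]
Hence $\mathcal L\Phi(X;H)$ is the Levi form of $g\mapsto\Phi(gg^*)$ in the direction $\zeta$. The function $\log|\det g_v|^2$ is pluriharmonic, and $\mathcal L\<S,\cdot\>=\<S,HX^{-1}H^*\>$. Therefore $\alpha$-admissibility is preserved when we add
\begin{equation}\label{stable}
\<S,X\>+\sum_v\theta_v\tr\log X_v,\qquad S_v\ge0,\quad\theta_v\in\R .
\end{equation}

\begin{remark}
Suppose that $D^2\Phi\ge2\alpha$ and $\|\nabla\Phi\|\le M$ on the ball $\|X\|\le1$. Translate the variables by $(1+M/\alpha)I$. The last term of $\mathcal L\Phi$ is then at least $-\alpha\|H\|_2^2$, so the translated potential is $\alpha$-admissible.
\end{remark}

\subsection{GIG matrices on a graph}
Fix a finite directed graph with vertices $0,\ldots,d$ and edge set $E$. Loops and multiple edges are allowed. Fix also $E_0\subset E$ such that any vertex can be reached from any other along edges of $E_0$. Our assumption on \eqref{graph} is that, for some constant $\rho\ge1$,
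\begin{equation}\label{G}
\|C\|\le\rho,\qquad \|C_e^{-1}\|\le\rho\ \mbox{ for }e\in E_0,\qquad|\lambda_v|\le\rho .
\end{equation}
The tuple $C$ may contain further matrices that do not appear in $\Phi$.

\begin{lemma}\label{adm}
Under \eqref{G}, for any $0<r<R$ the potential \eqref{graph} is $\alpha$-admissible, with $\alpha$ independent of $N$.
\end{lemma}
\begin{proof}
Put $g_0=I$, $\zeta_0=0$ and $M_e=g_{e^+}^{-1}C_eg_{e^-}$. Up to a pluriharmonic function, $\Phi(gg^*)=\sum_e\|M_e\|_2^2$. Since $M_e$ is holomorphic in $g$,
\[
\mathcal L\Phi(gg^*;\zeta g^*)=\sum_e\big\|g_{e^+}^{-1}(C_e\zeta_{e^-}-\zeta_{e^+}M_e)\big\|_2^2 .
\]
For $gg^*\in\K_N$ and $e\in E_0$ this gives $\|\zeta_{e^-}\|_2\le K(\sqrt{\mathcal L\Phi}+\|\zeta_{e^+}\|_2)$, where $K$ depends only on $\rho,r,R$. Following a path from each vertex to $0$, we bound $\|\zeta\|_2$ by a constant times $\sqrt{\mathcal L\Phi}$. Finally $\|\zeta g^*\|_2\le\sqrt R\|\zeta\|_2$.
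\end{proof}

\begin{lemma}\label{tail}
Assume \eqref{G} and let $\beta\in\{1,2\}$. The function $\exp(-\frac\beta2N^2\Phi)$ is integrable over all $d$-tuples of positive definite matrices. There are $\delta,t_0>0$, independent of $N$, such that under the corresponding probability measure
\[
\P\big(\max(\|X\|,\|X^{-1}\|)>t\big)\le6dNe^{-Nt^\delta},\qquad t\ge t_0 .
\]
\end{lemma}
\begin{proof}
The substitution $X\mapsto X^{-1}$ reverses the edges, replaces $C_e$ by $C_e^*$ and replaces $\lambda$ by another bounded vector. So it is enough to treat $\|X\|$. For $e\in E_0$ we have
\[
\Tr(C_eX_{e^-}C_e^*X_{e^+}^{-1})\ge\rho^{-2}\|X_{e^-}\|/\|X_{e^+}\|.
\]
Multiplying along paths to $0$, we see that the first sum in \eqref{graph} grows at least like $\|X\|^{1/d}$, and likewise like $\|X^{-1}\|^{1/d}$. This proves integrability.

Let $k(v)$ be the length of a shortest path in $E_0$ from $v$ to $0$. Put $q_v=1-3^{-k(v)}$ and $y=\max_{v\ge1}\|X_v\|^{1/q_v}$. If $\|X\|>t\ge1$, then $y>t$. Diagonalize all the $X_v$, with unordered eigenvalues. Fix one eigenvalue $x$ of one matrix $X_v$, and condition on all eigenvectors and all other eigenvalues. The conditional density of $x$ is
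\[
f(x)\propto\prod_j|x-x_j|^\beta e^{-\frac\beta2N\phi(x)},\qquad\phi(x)=ax+\frac bx+(1-\lambda_v)\log x,
\]
where the $x_j$ are the other eigenvalues of $X_v$, and $a,b\ge0$ do not depend on $x$.

Suppose that $y>t$ and $x=y^{q_v}$. Write $\epsilon=3^{-k(v)}$, so that $q_v=1-\epsilon$. The first edge of a shortest path leads to a matrix of norm at most $y^{1-3\epsilon}$, whence $ax\ge\rho^{-2}y^{2\epsilon}$. All the matrices have norm at most $y$, whence $b/x\le|E|\rho^2y^\epsilon$. Take $\delta=3^{-d}$ and $t_0$ large. Then for $x'\in[x/4,x/2]$
\[
\phi(x)-\phi(x')\ge\tfrac12\rho^{-2}y^{2\epsilon}-4|E|\rho^2y^\epsilon-|1-\lambda_v|\log4\ge2t^\delta+2\log(8e).
\]
We have $|x-x_j|\le x$, while the mean of $\log|x'-x_j|$ over $x'\in[x/4,x/2]$ is at least $\log\frac x{8e}$. Jensen's inequality now gives
\[
f(x)\le e^{-Nt^\delta}\,\frac4x\int_{x/4}^{x/2}f(x')\,dx' .
\]
The integral of the right hand side over $x>0$ is $4\log2\cdot e^{-Nt^\delta}\le3e^{-Nt^\delta}$. It remains to sum over the $dN$ eigenvalues.
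\end{proof}

\section{A logarithmic Sobolev inequality on the cone}
In this section $\beta=2$, and $\Phi$ need not be a polynomial. We start with two lemmas. Put $L_0=2R/(\alpha r)$.

\begin{lemma}\label{poinc}
If $\Phi$ is $\alpha$-admissible, then for every smooth real $f$
\[
\Var_{\mu_\Phi}(f)\le\frac{L_0}{N^2}\int\|\nabla f\|_2^2\,d\mu_\Phi .
\]
\end{lemma}
\begin{proof}
On $GL_N(\C)^d$ the function $m(g)=\max(\|g\|^2/R,\ r\|g^{-1}\|^2)$ is continuous and plurisubharmonic, and $\{m\le1\}$ is compact. The open set $\Omega=\{m<1\}$ is pseudoconvex, since $-\log(1-m)$ is a plurisubharmonic exhaustion function. The map $g\mapsto gg^*$ sends $\Omega$ onto the interior of $\K_N$ and has connected fibres, so $\Omega$ is connected. It sends Lebesgue measure to a multiple of Lebesgue measure, as the density of a complex Wishart matrix with $N$ degrees of freedom shows.

Put $\psi(g)=N^2\Phi(gg^*)$ and $F(g)=f(gg^*)$. The Levi form of $\psi$ is at least $N^2\alpha r\|\zeta\|_2^2$. Moreover $\partial_{\bar z}F(g+z\zeta)|_{z=0}=\sum_v\tr(\nabla_vf\,g_v\zeta_v^*)$, so $|\bar\partial F|^2\le R\|\nabla f\|_2^2$. By \eqref{hor} there is $u$ with $\bar\partial u=\bar\partial F$ and
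\[
\int_\Omega|u|^2e^{-\psi}\le\frac{L_0}{N^2}\int_\Omega\|\nabla f\|_2^2\,e^{-\psi}.
\]
The set $\Omega$ and the functions $\psi,F$ are invariant under right multiplication by $U_N^d$. Averaging over this group, we may assume that $u$ is invariant too. Then $F-u$ is holomorphic, and its derivative at $g$ vanishes in every direction $gZ$ with $Z^*=-Z$. These directions span $M_N(\C)^d$ over $\C$. Hence $F-u$ is constant, and the lemma follows.
\end{proof}

\begin{lemma}\label{lip}
Let $\Phi$ be $\alpha$-admissible and let $S,S'$ be tuples of positive semi-definite matrices. Then
\[
W_2\big(\mu_{\Phi+\<S,\cdot\>},\mu_{\Phi+\<S',\cdot\>}\big)\le L_0\|S-S'\|_2 .
\]
\end{lemma}
\begin{proof}
Let $\mu_s$ correspond to $(1-s)S+sS'$. By \eqref{stable}, Lemma \ref{poinc} applies to every $\mu_s$. For smooth $f$ the Cauchy--Schwarz inequality gives
\[
\Big|\frac d{ds}\int f\,d\mu_s\Big|=N^2\big|\Cov_{\mu_s}(f,\<S'-S,\cdot\>)\big|\le L_0\|S-S'\|_2\Big(\int\|\nabla f\|_2^2\,d\mu_s\Big)^{1/2}.
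\]
By the Riesz representation theorem in $L^2(d\mu_s\,ds)$, the curve solves the continuity equation with a velocity of norm at most $L_0\|S-S'\|_2$ in that space. Now apply (T3).
\end{proof}

In the next theorem the lower bound for the Hessian may be arbitrarily negative.

\begin{theorem}\label{LSI}
Let $\Phi$ be $\alpha$-admissible and let $D^2\Phi\ge-\kappa$ on $\K_N$, where $\kappa\ge0$. There are $\Gamma$ and $N_0$, depending only on $\alpha,\kappa,r,R$, such that for $N\ge N_0$ and every $\nu=h\mu_\Phi$ with $h$ positive and Lipschitz
\[
\Ent(\nu|\mu_\Phi)\le\frac\Gamma{N^2}\,J(\nu|\mu_\Phi).
\]
\end{theorem}
\begin{proof}
Put $\epsilon=\min\{1/2,\ r^4/(16L_0^2)\}$ and assume $N\ge1/\epsilon$. Let $k=\lceil\epsilon N\rceil$ and $\theta=k/N$, so that $\epsilon\le\theta\le2\epsilon$. Let $\Xi_1,\ldots,\Xi_d$ be independent $N\times k$ matrices with independent centred complex Gaussian entries of variance $1/N$.

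Let $\Psi$ be any $\alpha$-admissible potential. Given $X\in\K_N$, we observe $\eta=X^{-1/2}\Xi$. The density of $\eta$ is a constant times $\prod_v\det(X_v)^ke^{-N\Tr\eta_v^*X_v\eta_v}$. So if $X$ has the law $\mu_\Psi$, then its conditional law given $\eta$ is $\mu_{\Psi^\eta}$, where
\[
\Psi^\eta(X)=\Psi(X)+\<\eta\eta^*,X\>-\theta\sum_v\tr\log X_v .
\]
By \eqref{stable} the potential $\Psi^\eta$ is $\alpha$-admissible. On $\K_N$ we also have
\begin{equation}\label{gain}
D^2\Psi^\eta\ge D^2\Psi+\theta R^{-2}.
\end{equation}
Let $T$ be the Markov kernel that takes $X$, draws $\eta$, and then draws a new point from $\mu_{\Psi^\eta}$. By construction $\mu_\Psi T=\mu_\Psi$.

We claim that
\begin{equation}\label{contr}
W_2(\nu T,\nu'T)\le\tfrac12W_2(\nu,\nu').
\end{equation}
For $X,X'\in\K_N$ use the same $\Xi$, and put $Z=\Xi\Xi^*$ and $\Delta=X^{-1/2}-X'^{-1/2}$. Then
\[
\eta\eta^*-\eta'\eta'^*=\Delta ZX^{-1/2}+X'^{-1/2}Z\Delta .
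\]
We have $\E Z_v^2=\theta(1+\theta)I$. Functional calculus preserves Lipschitz constants for the Hilbert--Schmidt norm, so $\|\Delta\|_2\le\frac12r^{-3/2}\|X-X'\|_2$. Consequently
\[
\E\|\eta\eta^*-\eta'\eta'^*\|_2^2\le r^{-4}\theta(1+\theta)\|X-X'\|_2^2\le\frac1{4L_0^2}\|X-X'\|_2^2 .
\]
Lemma \ref{lip} and the convexity of $W_2^2$ now give \eqref{contr}.

Let $\mathcal V_j$ be the class of $\alpha$-admissible potentials with $D^2\Psi\ge-\kappa+j\theta R^{-2}$, and let $m=\lceil(\kappa+1)R^2/\epsilon\rceil$. We show by downward induction on $j\le m$ that
\begin{equation}\label{WI}
W_2(\nu,\mu_\Psi)\le2^{m-j+1}N^{-2}\sqrt{J(\nu|\mu_\Psi)},\qquad\Psi\in\mathcal V_j,
\end{equation}
whenever $\nu=h\mu_\Psi$ with $h$ positive and Lipschitz. For $j=m$ we have $D^2(N^2\Psi)\ge N^2$, and \eqref{WI} follows from (T1), because entropy is non-negative.

Let $j<m$, and draw $X$ from $\nu$. Its conditional law $\nu^\eta$ given $\eta$ is proportional to $h\mu_{\Psi^\eta}$, with the same function $h$. Therefore
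\[
\E J(\nu^\eta|\mu_{\Psi^\eta})=J(\nu|\mu_\Psi),\qquad\E\nu^\eta=\nu,\qquad\E\mu_{\Psi^\eta}=\nu T .
\]
By \eqref{gain} we have $\Psi^\eta\in\mathcal V_{j+1}$. The induction hypothesis and the convexity of $W_2^2$ yield
\[
W_2(\nu,\nu T)\le2^{m-j}N^{-2}\sqrt{J(\nu|\mu_\Psi)} .
\]
By \eqref{contr} we have $W_2(\nu,\mu_\Psi)\le W_2(\nu,\nu T)+\frac12W_2(\nu,\mu_\Psi)$, and \eqref{WI} follows.

Finally we insert \eqref{WI}, with $j=0$ and $\Psi=\Phi$, into (T1) with the Hessian bound $-\kappa N^2$. This proves the theorem with $\Gamma=L+\kappa L^2/2$, where $L=2^{m+1}$.
\end{proof}

\section{Convergence of admissible matrix models}
We now take $\Phi$ of the form \eqref{poly}, where $\lambda$ may depend on $N$ and converges. Fix $\alpha,\rho,r,R$. Let $\mathcal C_N$ be the set of tuples $C$ with $\|C\|\le\rho$ for which $\Phi$ is $\alpha$-admissible. By \eqref{stable} this set does not depend on $\lambda$. Let $\Sigma$ be the set of limits of distributions of tuples $(C_N,X_N)\in\mathcal C_N\times\K_N$.

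On $\K_N$ the gradient $\xi$ is bounded in operator norm and is $\kappa$-Lipschitz for $\|\cdot\|_2$. Each function $\tr Q(C,\cdot)$ is bounded and Lipschitz. All these bounds are uniform in $N$ and in $C\in\mathcal C_N$. Below, $K$ denotes constants independent of $N$.

Let $G$ be the Brownian motion in $\Hh_N^d$ with covariance $\frac{2t}{\beta N^2}$ times the identity. Its increments are GOE or GUE matrices. In this section a subscript on $X$ denotes time. We consider the reflected diffusion in $\K_N$,
\[
X_t=w_t-\Lambda_t,\qquad w_t=X_0-\int_0^t\xi(C,X_s)\,ds+\sqrt2\,G_t .
\]
Here $\Lambda$ is continuous, has bounded variation, and satisfies
\begin{equation}\label{normal}
\<X_s-Y_s,d\Lambda_s\>\ge0\quad\mbox{for every path $Y$ in }\K_N .
\end{equation}
There is a unique solution for each continuous path $G$ \cite{Tan}. The process is reversible with respect to $\mu_\Phi$, and its Dirichlet form is $\frac2{\beta N^2}\int\|\nabla f\|_2^2\,d\mu_\Phi$ on the Sobolev space $H^1$ \cite{Chen}.

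\begin{lemma}\label{flow}
For $\sigma\in\Sigma$ and $t\ge0$ there is $\sigma_t\in\Sigma$ with the following property. Let $\beta\in\{1,2\}$, and let deterministic tuples $(C_N,X_0)\in\mathcal C_N\times\K_N$ converge to $\sigma$. Then $\tr Q(C_N,X_t)\to\sigma_t(Q)$ in $L^1$ for every $Q\in\mathcal P$.
\end{lemma}
\begin{proof}
Let $\pi$ move each eigenvalue to the nearest point of $[r,R]$. This is the metric projection onto $\K_N$. For $\epsilon=t/m$ define $Y_0=X_0$ and
\[
Y_{k+1}=\pi\big(Y_k-\epsilon\,\xi(C_N,Y_k)+\sqrt2(G_{(k+1)\epsilon}-G_{k\epsilon})\big).
\]
By Section \ref{nc}, the tuple $(C_N,Y_m)$ converges almost surely in distribution, and the limit depends only on $\sigma,t,m$. It is therefore enough to prove, for large $m$, that
\begin{equation}\label{euler}
\E\|X_t-Y_m\|_2^2\le K\epsilon^{1/4},
\end{equation}
where $K$ may depend on $t$ but not on $m$.

Let $\ell_s$ be the variation of $\Lambda$ on $[0,s]$ in the norm $\|\cdot\|_1$. The set $\K_N$ is the ball of radius $\frac{R-r}2$ about $\bar X=\frac{R+r}2I$ in the dual norm $\|\cdot\|$. So \eqref{normal} gives $\<X_s-\bar X,d\Lambda_s\>\ge\frac{R-r}2d\ell_s$. It\^o's formula for $\|X_s-\bar X\|_2^2$ then shows that $\E\ell_t^2\le K$. It\^o's formula and \eqref{normal} also give $\E\|X_s-X_a\|_2^2\le K(s-a)$ for $a\le s$. Let $\omega$ be the supremum of $\|w_s-w_{s'}\|$ over all $s,s'$ in a common step $[k\epsilon,(k+1)\epsilon]$, $k<m$. Since $\E\|G_\epsilon\|^4\le K\epsilon^2$, Doob's inequality gives $\E\omega^4\le Km\epsilon^2\le K\epsilon$.

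Consider one step $[a,b]=[k\epsilon,(k+1)\epsilon]$ and put $D_k=X_a-Y_k$. Then
\[
D_{k+1}-D_k=-e_k-(\Lambda_b-\Lambda_a)+n_k,\qquad e_k=\int_a^b\big(\xi(C_N,X_s)-\xi(C_N,Y_k)\big)ds,
\]
where $n_k$ is an outer normal to $\K_N$ at $Y_{k+1}$. In particular $\<D_{k+1},n_k\>\le0$. By \eqref{normal},
\[
-\<D_{k+1},\Lambda_b-\Lambda_a\>\le\int_a^b\<X_s-X_b,d\Lambda_s\>=\int_a^b\<w_s-w_b,d\Lambda_s\>+\tfrac12\|\Lambda_b-\Lambda_a\|_2^2 .
\]
Using \eqref{normal} again, with $Y=X_a$, we get
\[
\tfrac12\|\Lambda_b-\Lambda_a\|_2^2=\int_a^b\<\Lambda_s-\Lambda_a,d\Lambda_s\>\le\int_a^b\<w_s-w_a,d\Lambda_s\> .
\]
Each of the two integrals involving $w$ is at most $\omega(\ell_b-\ell_a)$. Hence
\[
\|D_{k+1}\|_2^2-\|D_k\|_2^2\le2\<D_{k+1},D_{k+1}-D_k\>\le2\|D_{k+1}\|_2\|e_k\|_2+4\omega(\ell_b-\ell_a).
\]
Also $\|e_k\|_2\le\kappa\epsilon\|D_k\|_2+\kappa\int_a^b\|X_s-X_a\|_2\,ds$. We take expectations and apply the discrete Gronwall lemma. The result is $\E\|D_m\|_2^2\le K(\epsilon^{1/2}+\E\,\omega\ell_t)\le K\epsilon^{1/4}$, which is \eqref{euler}.
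\end{proof}

\begin{lemma}\label{mix}
Let $\beta=2$, $N\ge N_0$ and $C\in\mathcal C_N$. For every starting point and every $t\ge1$,
\[
\Big|\E\tr Q(C,X_t)-\int\tr Q\,d\mu_\Phi\Big|\le K_Qe^{-t/(2\Gamma)} .
\]
\end{lemma}
\begin{proof}
Let $\nu_t^x$ be the law at time $t$ of the process started at $x$. We first bound the entropy at time $1$ by a standard coupling (cf.\ \cite{Wang}). Let $D$ be the diameter of $\K_N$, which does not depend on $N$, and let $u=(\kappa+1)D$. Start $X$ at $x$. Start $Y$ at $y$, with the same noise and with the additional drift $u(X-Y)/\|X-Y\|_2$ until it meets $X$. By \eqref{normal} the distance decreases at speed at least $u-\kappa D=D$, so $X_1=Y_1$. Girsanov's theorem gives $\Ent(\nu_1^x|\nu_1^y)\le N^2u^2/4$. Averaging over $y$ with respect to $\mu_\Phi$ and using convexity, we obtain $\Ent(\nu_1^x|\mu_\Phi)\le N^2u^2/4$.

The entropy is dissipated at the rate $N^{-2}J$. By Theorem \ref{LSI}, which extends to $H^1$ by density, it decays at least like $e^{-(t-1)/\Gamma}$. Now (T2) gives $W_2^2(\nu_t^x,\mu_\Phi)\le\Gamma u^2e^{-(t-1)/\Gamma}$, and $\tr Q$ is Lipschitz.
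\end{proof}

Lemma \ref{mix} concerns complex matrices only. Real matrices are reached through Lemma \ref{flow}, whose conclusion does not depend on $\beta$.

\begin{theorem}\label{general}
Let $\beta\in\{1,2\}$ and let $C_N\in\mathcal C_N$ converge in distribution. There is $\tau\in\Sigma$, depending only on $P$, $r$, $R$, $\lim\lambda$ and the limit distribution of $C_N$, with the following properties.
\begin{itemize}
\item[(i)] For all $Q\in\mathcal P$ and $\delta>0$ there is $\gamma>0$ such that, for large $N$,
\[
\mu_\Phi\big(|\tr Q(C_N,X)-\tau(Q)|>\delta\big)\le e^{-\gamma N^2}.
\]
\item[(ii)] The free energy
\[
\frac2{\beta N^2}\log\Big(\frac1{\operatorname{vol}\K_N}\int_{\K_N}e^{-\frac\beta2N^2\Phi}\,dX\Big)
\]
converges, and its limit does not depend on $\beta$.
\item[(iii)] Let $\sigma\in\Sigma$ agree with $\tau$ on polynomials in $c,c^*$. If $\sigma$ satisfies the loop equations \eqref{loop}, and the law of each $x_v$ under $\sigma$ has its support in the open interval $(r,R)$, then $\sigma=\tau$.
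\end{itemize}
\end{theorem}
\begin{proof}
Let $\Sigma'$ consist of those elements of $\Sigma$ under which $c$ has the limit distribution of $C_N$. Take $\sigma\in\Sigma'$, and tuples $(C'_N,X_0)$ converging to it. By Lemmas \ref{flow} and \ref{mix}, for every $t\ge1$ all limit points of the mean of $\tr Q$ in the complex model with parameters $C_N'$ lie within $K_Qe^{-t/(2\Gamma)}$ of $\sigma_t(Q)$. So these means converge, and their limit is $\lim_{t\to\infty}\sigma_t(Q)$.

The means do not depend on $X_0$, and we may repeat the argument with $X_0=(RI,\ldots,RI)$. The initial distribution is then determined by that of $c$. Hence the limit is the same for all $\sigma\in\Sigma'$. We call it $\tau(Q)$. We have shown that
\begin{equation}\label{ergodic}
|\sigma_t(Q)-\tau(Q)|\le K_Qe^{-t/(2\Gamma)},\qquad\sigma\in\Sigma',\quad t\ge1 .
\end{equation}

(i) Fix $t\ge1$ with $K_Qe^{-t/(2\Gamma)}<\delta/2$. Every sequence of starting points, real or complex, has a subsequence along which $(C_N,X_0)$ converges to an element of $\Sigma'$. So by Lemma \ref{flow} and \eqref{ergodic}, for large $N$,
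\[
\sup_{X_0\in\K_N}|\E\tr Q(C_N,X_t)-\tau(Q)|\le\delta/2 .
\]
Replace $G$ by $G+f$, with $f$ absolutely continuous and $f_0=0$. By \eqref{normal} and Gronwall's lemma, $X_t$ moves by at most $\sqrt2e^{\kappa t}\int_0^t\|\dot f\|_2\,ds$. Thus $\tr Q(C_N,X_t)$ is Lipschitz in the Cameron--Martin directions of $G$, with a constant of order $1/N$. By Gaussian concentration \cite{Led}, it deviates from its mean by more than $\delta/2$ with probability at most $e^{-\gamma N^2}$ for large $N$, uniformly in $X_0$. Now draw $X_0$ from $\mu_\Phi$. Then $X_t$ has the law $\mu_\Phi$ too, and (i) follows. In particular $\tau\in\Sigma$.

(ii) The free energy equals $-\int_0^1\!\int\Phi\,d\mu_{s\Phi}\,ds$. For $s>0$ the potential $s\Phi$ is of the form \eqref{poly} and is $s\alpha$-admissible. By (i), and polynomial approximation of the logarithm, the inner integral has a limit that does not depend on $\beta$. This integral is uniformly bounded, so dominated convergence applies.

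(iii) Take complex tuples converging to $\sigma$. By functional calculus we may assume that the spectra of $X_0$ stay at a fixed positive distance from $r$ and $R$. The drift is bounded in operator norm, and $\sup_{s\le t}\|G_s\|\le3\sqrt t$ with probability tending to one. So there is $t_1>0$ such that, with probability tending to one, no reflection occurs before time $t_1$. It\^o's formula and Lemma \ref{flow} give, for $t\le t_1$,
\begin{equation}\label{evol}
\sigma_t(Q)=\sigma(Q)+\sum_v\int_0^t\big[\sigma_s\otimes\sigma_s(\partial_v\D_vQ)-\sigma_s(\D_vQ\,\xi_v)\big]ds .
\end{equation}
By \eqref{loop} the constant curve $\sigma$ solves the same equation.

Let $A=\max(1,\rho,R,1/r)$. For words $q$ in the generators of $\mathcal P$, of length $|q|$, put
\[
\Delta_n(t)=\max_{|q|\le n}(2A)^{-|q|}|\sigma_t(q)-\sigma(q)|\le2 .
\]
The polynomial $\D_vq$ is a signed sum of at most $|q|$ words of length at most $|q|+1$. Applying $\partial_v$ to one of them gives a signed sum of tensors $q_1\otimes q_2$ with $|q_1|+|q_2|\le|q|+2$. In this sum each value of $|q_1|$, and each value of $|q_2|$, occurs at most twice. For $|q|\le n$,
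\[
|(\sigma_s-\sigma)(q_1)\,\sigma_s(q_2)|\le\Delta_{n+2}(s)\,(2A)^{|q|+2}\,2^{-|q_2|},
\]
and the symmetric bound holds for $|\sigma(q_1)(\sigma_s-\sigma)(q_2)|$. Subtract the two instances of \eqref{evol} and sum the geometric series. With $l=2+\max_v\deg\xi_v$ we obtain $\Delta_n(t)\le Kn\int_0^t\Delta_{n+l}(s)\,ds$, where $K$ does not depend on $n$. After $k$ iterations,
\[
\Delta_n(t)\le2\,\frac{(Kt)^k}{k!}\prod_{j=0}^{k-1}(n+jl).
\]
If $Klt<1$, this tends to zero as $k\to\infty$. Hence $\sigma_t=\sigma$ for some $t>0$. The Markov property and Lemma \ref{flow}, applied along almost surely convergent subsequences, give $\sigma_{kt}=\sigma$ for all $k$. By \eqref{ergodic} we conclude that $\sigma=\tau$.
\end{proof}

\section{Coupled GIG matrices and the free Matsumoto--Yor property}
We can now prove the main result. For the potential \eqref{graph}, with $x_0=1$, the gradient in the loop equations is
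\begin{equation}\label{xi}
\xi_v=\sum_{e^-=v}c_e^*x_{e^+}^{-1}c_e-\sum_{e^+=v}x_v^{-1}c_ex_{e^-}c_e^*x_v^{-1}+(1-\lambda_v)x_v^{-1}.
\end{equation}

\begin{theorem}\label{main}
Let $\beta\in\{1,2\}$. Assume that $C_N$ and $\lambda$ satisfy \eqref{G}, that $C_N$ converges in distribution and that $\lambda$ converges. Let $X_N$ have density proportional to $\exp(-\frac\beta2N^2\Phi)$ on the set of all $d$-tuples of positive definite matrices, with $\Phi$ given by \eqref{graph}.

Then, almost surely, $\|X_N\|$ and $\|X_N^{-1}\|$ are eventually bounded by a constant, and $(C_N,X_N)$ converges in distribution. The limit $\tau$ does not depend on $\beta$. It is the only embeddable distribution that extends the limit distribution of $C_N$ and satisfies the loop equations \eqref{loop} with the gradient \eqref{xi}.
\end{theorem}
\begin{proof}
Take $R>\max(t_0,1)$ and $r=1/R$. By Lemma \ref{tail}, the probability that $X_N\notin\K_N$ is summable. Conditionally on $X_N\in\K_N$, the law of $X_N$ is $\mu_\Phi$. Lemma \ref{adm}, Theorem \ref{general}(i) and the Borel--Cantelli lemma give the bound on the norms and the convergence to an embeddable $\tau$, the same for both values of $\beta$. This argument works for every large $R$, so $\tau$ does not depend on $R$.

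In the complex model, integration by parts gives
\[
\E\big[\tr\otimes\tr(\partial_vQ)-\tr(Q\xi_v)\big]=0 .
\]
There are no boundary terms, since the density decays faster than any power of $\|X\|+\|X^{-1}\|$ (see the proof of Lemma \ref{tail}). The same lemma provides uniform integrability. So $\tau$ satisfies \eqref{loop}.

Let $\sigma$ be another embeddable solution with the same distribution of $c$. Enlarge $R$ so that the law of every $x_v$ under $\sigma$ is supported in $(1/R,R)$. Take matrices converging to $\sigma$. Truncating eigenvalues and singular values does not change the limit, and it allows us to assume that these matrices satisfy \eqref{G} and that $X\in\K_N$. By Lemma \ref{adm} we have $\sigma\in\Sigma$, and Theorem \ref{general}(iii) gives $\sigma=\tau$.
\end{proof}

The case of one vertex leads to an operator-valued free GIG law. Let $\B$ be a finitely generated, Connes embeddable tracial von Neumann algebra, and let $a,b\in\B$ be positive and invertible. They need not commute.

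\begin{definition}
Let $\lambda\in\R$. A positive invertible element $x$ of a tracial von Neumann algebra containing $\B$ has the free GIG distribution $\mu_\B(\lambda,a,b)$ if $W^*(\B,x)$ is Connes embeddable and \eqref{loop} holds for
\[
\xi=a-x^{-1}bx^{-1}+(1-\lambda)x^{-1}
\]
and for all polynomials in $x,x^{-1}$ with coefficients in $\B$.
\end{definition}

Choose generators of $\B$ that include $a^{1/2}$ and $b^{1/2}$. By Kaplansky's density theorem it is enough to check \eqref{loop} with coefficients in the $*$-algebra they generate. Apply Theorem \ref{main} to the graph with an edge $1\to0$ carrying $a^{1/2}$ and an edge $0\to1$ carrying $b^{1/2}$. It shows that such an $x$ exists and that its joint distribution with $\B$ is unique. For $\B=\C$ we recover the law of \cite{Fer}.

\begin{theorem}\label{freeMY}
Let $\lambda>0$ and let $x$ have the distribution $\mu_\B(-\lambda,a,b)$. Let $z$ be a free Poisson variable with rate $\lambda$ and jump size $1$, free from $W^*(\B,x)$. Put $y=a^{-1/2}za^{-1/2}$ and
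\[
u=(x+y)^{-1},\qquad v=x^{-1}-(x+y)^{-1}.
\]
Then $u$ has the distribution $\mu_\B(-\lambda,b,a)$, and $b^{1/2}vb^{1/2}$ is a free Poisson variable with rate $\lambda$ and jump size $1$, free from $W^*(\B,u)$. In particular, both $x,y$ and $u,v$ are free with amalgamation over $\B$.
\end{theorem}
\begin{proof}
Let $C_N$ be bounded complex matrix approximations of the generators of $\B$. Let $A,B$ be the resulting approximations of $a,b$, chosen positive with bounded inverses. Put $p=\lceil\lambda N\rceil$ and $Z=\Xi\Xi^*$, where $\Xi$ is an $N\times p$ complex Gaussian matrix with entries of variance $1/N$. Let $X$ and $U$ be independent of $Z$, with laws $GIG(-p,NA,NB)$ and $GIG(-p,NB,NA)$. Put $Y=A^{-1/2}ZA^{-1/2}$ and $V=B^{-1/2}ZB^{-1/2}$.

We recall the argument of \cite{LW} for the matrix Matsumoto--Yor property. Let
\[
k(A,B)=\det(A)^{-p}\int\det(M)^{-p-N}e^{-N\Tr(AM+BM^{-1})}\,dM .
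\]
The substitution $M\mapsto A^{-1/2}MA^{-1/2}$ gives $k(A,B)=k(I,A^{1/2}BA^{1/2})$. This depends only on the eigenvalues of $AB$, so $k(A,B)=k(B,A)$. For $S,T\ge0$ we have $\E e^{-N\Tr SY}=\det(A)^p\det(A+S)^{-p}$, and similarly for $V$. Hence
\[
\E e^{-N\Tr(S(X+Y)+TX^{-1})}=\frac{k(A+S,B+T)}{k(A,B)}=\E e^{-N\Tr(SU^{-1}+T(U+V))}.
\]
Thus $\big((X+Y)^{-1},\,X^{-1}-(X+Y)^{-1}\big)$ has the same law as $(U,V)$.

By Theorem \ref{main} and Section \ref{nc}, the tuple $(C_N,X,Z)$ converges almost surely to $(c,x,z)$. In the same way $(C_N,U,Z)$ converges to $(c,u',z')$, where $u'$ has the distribution $\mu_\B(-\lambda,b,a)$ and $z'$ is free Poisson and free from $W^*(\B,u')$. All the matrices that we invert have almost surely bounded inverses. So the identity in law passes to the limit, and $(c,u,b^{1/2}vb^{1/2})$ has the distribution of $(c,u',z')$. The last assertion holds because an element free from $W^*(\B,u)$ is free from $u$ with amalgamation over $\B$, and likewise for $x$.
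\end{proof}

The two theorems of this section fit together as follows.
\begin{remark}
Let $(c,x)$ be the limit in Theorem \ref{main}, and let $v$ be a vertex without loops. Let $\B$ be generated by $c$ and by the $x_{v'}$ with $v'\ne v$. By \eqref{xi}, the variable $x_v$ has the distribution $\mu_\B(\lambda_v,a,b)$ with
\[
a=\sum_{e^-=v}c_e^*x_{e^+}^{-1}c_e,\qquad b=\sum_{e^+=v}c_ex_{e^-}c_e^* .
\]
So the limit is a free analogue of a Markov field with GIG conditional laws, and Theorem \ref{freeMY} applies at every such vertex with $\lambda_v<0$. We do not know whether the loop equations of this field can have solutions that are not Connes embeddable.
\end{remark}

\end{document}
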